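# Sharp thresholds for wave breaking in the short-pulse equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the conserved quantities alone can force wave breaking in the short-pulse equation. Every nonzero solution of nonpositive energy $E_{-1}$ breaks, and so does every solution with $E_1E_{-1}<E_0^2/30$. Breaking occurs on an open dense subset of the larger region $E_1E_{-1}<\frac9{10}(\sqrt2-1)E_0^2$, and this constant is optimal. We also prove a pointwise criterion that strictly contains the theorems of Liu, Pelinovsky and Sakovich on the line and on the circle. Finally, we find the optimal constant in the global existence theorem of Pelinovsky and Sakovich.

## 1. Introduction

We write the short-pulse equation $u_{xt}=u+\frac16(u^3)_{xx}$ of Schäfer and Wayne [SW] as
$$u_t=\tfrac12u^2u_x+v,\qquad v=\partial_x^{-1}u. \tag{1.1}$$
The data lie in $\mathcal X=H^2(\mathbb R)\cap\dot H^{-1}(\mathbb R)=\{v':v\in H^3\}$. The subspace $\mathcal X_c=\{v':v\in C_c^\infty\}$ is dense in $\mathcal X$. Put
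$$E_{-1}=\int\Big(v^2-\frac{u^4}{12}\Big)dx,\qquad E_0=\int u^2dx,$$
$$E_1=\int\big(\sqrt{1+u_x^2}-1\big)dx,\qquad E_2=\int\frac{u_{xx}^2\,dx}{(1+u_x^2)^{5/2}},$$
and
$$F_1^2=\tfrac12\Big(E_1^2+\sqrt{E_1^4+8E_0E_1}\Big),\qquad F_0^2=\tfrac12\Big(E_0+E_{-1}+\tfrac1{12}E_0F_1^2\Big).$$

We use the following local theory ([SW], [PS], [LPS, Lemmas 1–3]). Each $u_0\in\mathcal X$ has a unique maximal solution $u\in C([0,T);\mathcal X)\cap C^1([0,T);H^1)$, which depends continuously on $u_0$. The four quantities $E_j$ are conserved, and $|u|\le F_1$. If $T<\infty$, then $\sup_x uu_x$ is unbounded as $t\uparrow T$, and we say that $u_0$ *breaks*. Otherwise $u_0$ is *global*. The existence theory, the conservation of $E_0$ and the blow-up alternative also hold for mean-zero data in $H^2(\mathbb R/\mathbb Z)$ [LPS, Section 3].

### Known results

Liu, Pelinovsky and Sakovich [LPS, Theorem 3] proved that $u_0$ breaks if, at some point with $u_0u_0'>0$, the slope $p=|u_0'|$ satisfies one of the conditions
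$$\begin{aligned}&4F_0p^3>F_1^2\quad\text{and}\quad |u_0|p^2>F_1+\big(2F_0p^3-\tfrac12F_1^2\big)^{1/2},\\ &4F_0p^3\le F_1^2\quad\text{and}\quad |u_0|p^2>F_1.\end{aligned}\tag{1.2}$$
Their Theorem 4 is the same statement on the circle, with $F_0=\sqrt{E_0}$ and $F_1=\int\sqrt{1+u_x^2}\,dx$. In the other direction, Pelinovsky and Sakovich [PS] proved global existence on the line when $E_1E_2<1/8$.

Boutet de Monvel, Shepelsky and Zielinski [BSZ] deduced from long-time asymptotics a sufficient condition for breaking in terms of the spectrum of the Lax operator. It concerns rapidly decaying data with finitely many eigenvalues, all simple, and no spectral singularities. See [YF] for further asymptotics and [KST] for the periodic Riemann–Hilbert problem. I know of no earlier breaking criterion in terms of the $E_j$ alone, and of no earlier optimal constant in a criterion involving them.

### New results

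Let
$$\Omega(\rho)=\{u_0\in\mathcal X:E_1E_{-1}<\rho E_0^2\},\qquad \rho_*=\tfrac9{10}(\sqrt2-1)=0.3727\ldots$$
These sets are open and invariant under the scaling of the equation.

**Theorem 1.**

(a) *Every $u_0\in\Omega(1/30)$ breaks, with the explicit lifespan bound (3.3). In particular, every $u_0\ne0$ with $E_{-1}\le0$ breaks.*

(b) *All data in an open dense subset of $\Omega(\rho_*)$ break.*

(c) *For every $\rho>\rho_*$, the set $\Omega(\rho)$ contains a nonempty open set of global data.*

*Statements (b) and (c) also hold for the sets $\Omega'(\rho)=\{E_0E_2<\rho E_1^2\}$, with the threshold $\rho_*'=\frac43(1+\sqrt2)$.*

Part (a) is not a consequence of (1.2). Take $u_0\in\mathcal X_c$ of negative energy, for instance a large multiple of any nonzero element. A sum of $N$ distant translates of $u_0$ still has negative energy, but it violates (1.2) for large $N$, because $F_1\to\infty$.

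I do not know whether the nowhere dense exceptional set in (b) is empty. Thus $\rho_*$ is the exact threshold for generic breaking, while the threshold for breaking of all data is only shown to lie in $[1/30,\rho_*]$.

For the pointwise criterion, set
$$F=\Big[E_0\big(E_{-1}+\tfrac1{12}E_0F_1^2\big)\Big]^{1/4}\ \text{ on the line},\qquad F=\sqrt{E_0/12}\ \text{ on the circle}.$$
In both cases $F\le F_0$.

**Theorem 2.** *On the line or the circle, suppose that $u_0(x_0)\neq0$, and put*
$$d=\frac\pi2-\operatorname{sgn}(u_0(x_0))\arctan u_0'(x_0).$$
*If $u_0(x_0)^2\ge2Fd$, then $u_0$ breaks, and*
$$T\le\frac{2d}{|u_0(x_0)|+\sqrt{u_0(x_0)^2-2Fd}}. \tag{1.3}$$
*The hypothesis holds whenever (1.2) does.*

No sign condition on $u_0u_0'$ is needed. Taking $x_0$ at a maximum of $|u_0|$ shows that every mean-zero periodic datum with $\|u_0\|_\infty\ge\pi/\sqrt{12}$ breaks, whatever its shape.

For $u_0=A\cos2\pi x$, the choice $x_0=-1/12$ gives breaking when $A\ge\frac4{3\sqrt6}\arctan\frac1{\pi A}$, hence for all $A\ge0.38$. Condition (1.2) requires $A>1.053$. The case $A=0.5$ was observed only numerically in [LPS].

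**Theorem 3.** *Every $u_0\in\mathcal X$ with $E_1E_2<48-32\sqrt2=2.745\ldots$ is global. The statement is false for any larger constant.*

The passage to the sine-Gordon equation and the critical breather, which produces $\rho_*$, are due to Sakovich and Sakovich [SS1, SS2]. The idea that eigenvalues of the Lax operator force breaking comes from [BSZ]. Our proof of Theorem 1(b) uses no long-time asymptotics. Instead, it moves one eigenvalue slightly by two Darboux transformations.

## 2. The tangent angle and the proof of Theorem 2

Let $X(y,t)$ solve $X_t=-\frac12u(X,t)^2$, where $y\mapsto X(y,0)$ parametrizes the graph of $u_0$ by arclength. Put
$$U=u(X,t),\qquad V=v(X,t),\qquad \theta=\arctan u_x(X,t).$$
We call $\theta$ the *angle* of $u$. It satisfies $|\theta|<\pi/2$ for $t<T$, and
$$\theta_t=U,\quad U_t=V,\quad X_y=\cos\theta,\quad U_y=\sin\theta,\quad V_y=U\cos\theta. \tag{2.1}$$

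To see this, note first that $U_t=V$ is (1.1). The function $u_x$ is locally $H^1$ in $(x,t)$ and satisfies $(\partial_t-\frac12u^2\partial_x)u_x=u(1+u_x^2)$. Since $(y,t)\mapsto(X,t)$ is a $C^1$ diffeomorphism, $\theta_t=U$ holds weakly. It holds classically because both $\theta$ and $U$ are continuous. Next, $X_y$ and $\cos\theta$ both solve $f_t=-(U\tan\theta)f$, and they agree at $t=0$. The last two identities then follow from the chain rule.

In particular, $\theta_{yt}=\sin\theta$. On the line,
$$E_{-1}=\int\Big(V^2-\frac{U^4}{12}\Big)\cos\theta\,dy,\qquad E_0=\int U^2\cos\theta\,dy,$$
$$E_1=\int(1-\cos\theta)\,dy,\qquad E_2=\int\theta_y^2\,dy.$$
From (2.1) we also obtain
$$(1-\cos\theta)_t=\big(\tfrac12U^2\big)_y,\qquad (U^2\cos\theta)_t=\big(V^2-\tfrac14U^4\big)_y. \tag{2.2}$$

**Proof of Theorem 2.** We have $|v|\le F$. On the line this follows from $\|v\|_\infty^2\le\|u\|_2\|v\|_2$ and $\|v\|_2^2\le E_{-1}+\frac1{12}E_0F_1^2$. On the circle it follows from $|v|\le\sum_{k\ne0}|\hat u_k|/(2\pi|k|)$ and the Cauchy–Schwarz inequality.

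By the symmetry $u\mapsto-u$, assume $u_0(x_0)>0$. Since $\theta_{tt}=V$, along the characteristic from $x_0$ we have
$$\frac\pi2>\theta\ge\frac\pi2-d+u_0(x_0)t-\frac F2t^2\qquad(0\le t<T).$$
The right side equals $\pi/2$ at the time given in (1.3). This proves (1.3).

Squaring either alternative in (1.2) gives $u_0^2p^4>2F_0p^3$. Hence
$$u_0^2>2F_0/p>2F\arctan(1/p)=2Fd.\qquad\blacksquare$$

We will use one consequence on the line:
$$U^2\le\pi F\cos\theta\qquad\text{wherever } U\sin\theta>0\text{ and } t+\sqrt{\pi/F}<T. \tag{2.3}$$
At such a point $d=\frac\pi2-|\theta|\le\frac\pi2\cos\theta$. If $U^2\ge2Fd$, then Theorem 2, applied at time $t$, would give $T-t\le\sqrt{2d/F}\le\sqrt{\pi/F}$. So $U^2<2Fd$, which gives (2.3).

## 3. Proof of Theorem 1(a)

In this section write $c=\cos\theta\in(0,1]$, $s=\sin\theta$ and $g=1+4c$. Define
$$I=\iint_{y'<y}(1-c)(y')\,(cU^2)(y)\,dy'dy,\qquad J=\int\frac{s\,U^3}{\log g}\,dy,\qquad K=\frac{40}{27}J-I.$$
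Here $I\ge0$ is an interaction functional of the kind used in bilinear virial identities [PV].

On compact subintervals of $[0,T)$, the function $c$ is bounded away from zero. The functions $\theta,U,V$ are bounded in $L^2\cap L^\infty$ and vanish at infinity. This justifies the differentiations and integrations by parts below.

**Step 1: $K$ grows at least linearly.** By (2.2),
$$I'=\int\Big[\tfrac14(1+c)U^4-(1-c)V^2\Big]dy.$$
Therefore
$$5E_{-1}-I'=\int\Big[gV^2-\Big(\frac{2c}3+\frac14\Big)U^4\Big]dy. \tag{3.1}$$
The function $f=s/\log g$ satisfies $df/d\theta=c/\log g+4f^2/g$. Completing a square, we get
$$J'=\int\Big[\frac{c\,U^4}{\log g}+\frac4g(fU^2)^2+3fU^2V\Big]dy\ \ge\ \int\Big[\frac{c\,U^4}{\log g}-\frac9{16}gV^2\Big]dy. \tag{3.2}$$

Next,
$$\frac{40}{27}\,\frac c{\log(1+4c)}\ge\frac{2c}3+\frac14\qquad(0<c\le1).$$
Indeed, the left side equals $\frac{10}{27}\int_0^1(1+4c)^\tau d\tau$, so it is concave. At $c=0$ the inequality reads $\frac{10}{27}\ge\frac14$. At $c=1$ it reads $\log5\le\frac{160}{99}$, which holds because $\log5<1.61$.

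Combining this with (3.1) and (3.2) gives
$$K'+5E_{-1}\ge\frac16\int gV^2dy.$$
By (2.1), $E_0=\int UV_y\,dy=-\int sV\,dy$. Since $s^2/g\le1-c$, the Cauchy–Schwarz inequality gives $E_0^2\le E_1\int gV^2dy$. Hence
$$K'\ge\gamma:=\frac{E_0^2}{6E_1}-5E_{-1},$$
and $\gamma>0$ on $\Omega(1/30)$.

**Step 2: $K$ is bounded above.** Let $t+\sqrt{\pi/F}<T$. By concavity, $\log g\ge c\log5\ge\pi c/2$. Only points with $sU>0$ contribute positively to $J$, so (2.3) yields
$$J\le2F\int|sU|\,dy\le2F\Big(E_1\int(1+c)U^2dy\Big)^{1/2}\le2F\big(2E_0E_1+E_1^2F_1^2\big)^{1/2}=2FF_1^2.$$
Thus $K(0)+\gamma t\le K(t)\le3FF_1^2$ for all such $t$. It follows that
$$T\le\sqrt{\pi/F}+\gamma^{-1}\big(3FF_1^2-K(0)\big)_+.\qquad\blacksquare \tag{3.3}$$

## 4. Tools for the sharp threshold

### 4.1. Sine-Gordon solutions

An *SG solution* is a smooth real solution of $\theta_{yt}=\sin\theta$ on $\mathbb R\times[0,\infty)$. No bound on $|\theta|$ is assumed.

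Let $u_0\in\mathcal X_c$ have angle $\theta_0$. Choose $L$ so that the support of $v_0$ corresponds to a subset of $\{|y|<L\}$. Picard iteration on bounded rectangles solves
$$\theta(y,t)=\theta_0(y)-\int_0^t\!\!\int_y^L\sin\theta\,dy'dt'.$$
The result is an SG solution that vanishes for $y\ge L$. We call it the SG solution *of* $u_0$. At $t=0$ it satisfies $\theta_t=U$ and $\theta_{tt}=V$. Hence
$$\theta(y,t)=O(t^3)\quad\text{as }t\to0,\ \text{ for each }y\le-L. \tag{4.1}$$

Conversely, suppose that at $t=0$ an SG solution has $\sup|\theta|<\pi/2$, and that $\theta,\theta_y,\theta_t,\theta_{tt}$ decay exponentially. Then
$$dx=\cos\theta\,dy,\qquad u_0=\theta_t,\qquad v_0=\theta_{tt}\qquad(t=0) \tag{4.2}$$
defines a datum $u_0\in\mathcal X$ with angle $\theta(\cdot,0)$. Indeed, $v_0'=u_0$, $u_0'=\tan\theta$ and $u_0''=\theta_y/\cos^3\theta$.

**Lemma 4.** *Let $\vartheta$ be an SG solution that vanishes for $y\ge L$, and suppose that $\vartheta(\cdot,0)$ is the angle of $u_0\in\mathcal X$. Then $\vartheta$ is the angle of $u$ for $t<T$. If $u_0$ is a limit in $\mathcal X$ of global data, then $|\vartheta|\le\pi/2$ everywhere.*

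*Proof.* Let $u_0^n\to u_0$, and suppose the solutions $u^n$ exist on $[0,\tau]$. Normalize arclength so that $y=L$ corresponds to the same $x$ for all these data. Their angles satisfy $\theta^n(\cdot,0)\to\vartheta(\cdot,0)$ locally uniformly. For $y\ge L$, (2.2) gives
$$\frac12\int_0^\tau\theta^n_t(y,t)^2dt\le\int_L^\infty\big(1-\cos\theta^n(y',0)\big)dy'\to0.$$
So $\theta^n(y,\cdot)\to0$ uniformly on $[0,\tau]$. For $y\le L$ we have
$$\theta^n(y,t)=\theta^n(y,0)+\theta^n(L,t)-\theta^n(L,0)-\int_0^t\!\!\int_y^L\sin\theta^n\,dy'dt'.$$
Gronwall's inequality now gives $\theta^n\to\vartheta$ pointwise on $\mathbb R\times[0,\tau]$. Taking a constant sequence proves the first claim. Taking a sequence of global data proves the second. ∎

### 4.2. The Darboux transformation

Let $\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $\sigma_3=\operatorname{diag}(1,-1)$. The sine-Gordon equation is the compatibility condition of
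$$\psi_y=\frac12(\lambda\sigma_1+i\theta_y\sigma_3)\psi,\qquad \psi_t=\frac1{2\lambda}\begin{pmatrix}0&e^{i\theta}\\e^{-i\theta}&0\end{pmatrix}\psi. \tag{4.3}$$
The determinant of two solutions is constant. Taking Hermitian parts of the coefficients gives, for $\operatorname{Re}\lambda\ge0$,
$$\big|\partial_y\log|\psi|\big|\le\tfrac12\operatorname{Re}\lambda,\qquad \big|\partial_t\log|\psi|\big|\le\tfrac12\operatorname{Re}\lambda^{-1}. \tag{4.4}$$
On a region where $\theta=0$, a basis of solutions is $e^{\pm\zeta/2}e_\pm$, where
$$\zeta=\lambda y+t/\lambda,\qquad e_\pm=(1,\pm1)^T/\sqrt2.$$
Put
$$\alpha(\lambda)=\arcsin\frac{\operatorname{Re}\lambda}{|\lambda|},\qquad S(\phi)=\frac{|\phi_1|^2-|\phi_2|^2}{|\phi_1|^2+|\phi_2|^2}.$$
The next lemma is classical (see [MS]). We include a proof because we need the exact formulas.

**Lemma 5.** *Let $\theta$ be an SG solution, let $\mu$ lie in the open first quadrant, and let $\phi\ne0$ solve (4.3) at $\lambda=\mu$. Put*
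$$Z=\mu|\phi_1|^2-\bar\mu|\phi_2|^2,\qquad \eta=(\mu^2-\bar\mu^2)\phi_1\bar\phi_2/\bar Z.$$
*Then*
$$\tilde\theta=\mathcal D(\theta,\mu,\phi):=\theta-4\arctan\big(S(\phi)\tan\alpha(\mu)\big) \tag{4.5}$$
*is an SG solution. The matrix*
$$D(\lambda)=\begin{pmatrix}\lambda^2-|\mu|^2Z/\bar Z&\lambda\eta\\ \lambda\bar\eta&\lambda^2-|\mu|^2\bar Z/Z\end{pmatrix}$$
*maps solutions of (4.3) for $\theta$ to solutions for $\tilde\theta$. The vector $\hat\phi=(\bar\phi_2/\bar Z,\ \bar\phi_1/Z)^T$ solves (4.3) for $\tilde\theta$ at $\lambda=\mu$, and $\mathcal D(\tilde\theta,\mu,\hat\phi)=\theta$.*

*Proof.* We have $\operatorname{Im}Z=|\phi|^2\operatorname{Im}\mu>0$ and $\arg Z=\frac\pi2-\arctan(S(\phi)\tan\alpha(\mu))$.

The set where $\phi_1\phi_2\ne0$ is dense, since (4.3) shows that the zeros of $\phi_1$ and $\phi_2$ are simple in $y$. On this set, $q=\phi_2/\phi_1$ satisfies
$$q_y=\frac\mu2(1-q^2)-i\theta_yq,\qquad q_t=\frac1{2\mu}(e^{-i\theta}-e^{i\theta}q^2).$$
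Comparing powers of $\lambda$, these equations say that $\lambda\sigma_1-\mu\operatorname{diag}(q,q^{-1})$ maps solutions of (4.3) to solutions for the locally defined complex potential $\theta-2i\log q$.

The vector $\sigma_1\bar\phi$ solves (4.3) at $\bar\mu$, and its image under this map is $(\bar Z/\phi_1,-Z/\phi_2)^T$. Repeat the step using this vector, that is, with $\bar\mu$ and $q_1=-Z/(\bar Zq)$. The product of the two matrices is $D(\lambda)$. The function $e^{i\theta}$ is multiplied by $(qq_1)^2=(Z/\bar Z)^2$, which agrees with (4.5).

By continuity, $D$ intertwines the systems for $\theta$ and $\tilde\theta$ everywhere. Since $\det D=(\lambda^2-\mu^2)(\lambda^2-\bar\mu^2)$, the system for $\tilde\theta$ has a fundamental solution for generic $\lambda$. So $\tilde\theta$ is an SG solution.

Finally, direct multiplication gives
$$D(\mu)\psi=\mu(\bar\mu^2-\mu^2)\det(\psi,\phi)\,\hat\phi.$$
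Taking a solution $\psi$ independent of $\phi$ shows that $\hat\phi$ is a solution. The last claim follows from $S(\hat\phi)=-S(\phi)$. ∎

The matrix $D$ depends on $\phi$ only through its direction. Where $\phi$ is parallel to $e_\pm$, we have
$$\tilde\theta=\theta,\qquad \hat\phi\parallel e_\mp,\qquad D(\lambda)=\lambda^2+|\mu|^2\mp2\lambda(\operatorname{Re}\mu)\sigma_1. \tag{4.6}$$

### 4.3. Trace formulas

Let $\theta_0$ be real and smooth, and let it decay exponentially with all its derivatives. For $\operatorname{Re}\lambda\ge0$, let
$$\psi^-=e^{\lambda y/2}(m_1e_++m_2e_-)$$
solve the first equation of (4.3), with $(m_1,m_2)\to(1,0)$ as $y\to-\infty$. Define $a(\lambda)=m_1(+\infty)$. The symmetry $\psi\mapsto\sigma_1\bar\psi$ gives $a(\bar\lambda)=\overline{a(\lambda)}$, and (4.4) gives $|a|\le1$.

**Lemma 6.** *We have*
$$\begin{aligned}\log a&=-\frac1{4\lambda}\int\theta_0'^2\,dy+O(|\lambda|^{-2})&&(\lambda\to\infty,\ \operatorname{Re}\lambda\ge0),\\ \log a&=-\frac\lambda2\int(1-\cos\theta_0)\,dy+O(\lambda^2)&&(\lambda\to0).\end{aligned}\tag{4.7}$$
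*If $\theta_0$ is the angle of $u_0=v_0'$, where $v_0$ decays exponentially with all its derivatives, then*
$$\log a=-\tfrac12E_1\lambda+\tfrac14E_0\lambda^3-\tfrac14E_{-1}\lambda^5+O(\lambda^6). \tag{4.8}$$

*Proof.* With $p=i\theta_0'/2$, we have
$$m_1'=pm_2,\qquad m_2(y)=\int_{-\infty}^ye^{-\lambda(y-y')}(pm_1)(y')\,dy'.$$
Integration by parts gives $m_2=p/\lambda+O(|\lambda|^{-2})$ uniformly in $y$. This proves the first expansion.

Now put $k=\lambda/2$ and $e^{-i\theta_0\sigma_3/2}\psi^-=Pe_+-iQe_-$. Then
$$P_y=k(P\cos\theta_0+Q\sin\theta_0),\qquad Q_y=k(P\sin\theta_0-Q\cos\theta_0). \tag{4.9}$$
By exponential decay, the Volterra series for $\psi^-$ converges for all small complex $k$. It gives $e^{-ky}P=1+O(k)$ uniformly in $y$. The ratio $r=Q/P$ is analytic in $k$, vanishes at $y=-\infty$, and is $O(|k|e^{2|k||y|})$. Therefore
$$\log a=k\int(\cos\theta_0-1+r\sin\theta_0)\,dy,$$
which proves the second expansion.

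For (4.8), use the variable $x$ and drop the subscript on $u_0$ and $v_0$. Then
$$\log a=-kE_1+k\int u_xr\,dx,\qquad r_x=k\big(u_x(1-r^2)-2r\big).$$
Write $r=\sum_{n\ge1} k^nr_n$ and $w=\int_{-\infty}^xv$. We find
$$r_1=u,\qquad r_2=-2v,\qquad r_3=4w-\tfrac13u^3,\qquad r_4'=4uu_xv-8w+\tfrac23u^3.$$
The integrals $\int u_xr_n\,dx=-\int ur_n'\,dx$ equal $0$, $2E_0$ and $0$ for $n=1,2,3$. For $n=4$ the value is
$$\tfrac43\int u^4-8\int v^2-\tfrac23\int u^4=-8E_{-1}.\qquad\blacksquare$$

The next proof uses the standard method of trace formulas [FT].

**Proposition 7.** *If $u_0\in\mathcal X_c$ lies in $\Omega(\rho_*)\cup\Omega'(\rho_*')$, then $a$ has a zero $\mu$ in the open first quadrant with $\alpha(\mu)>\pi/8$.*

*Proof.* The function $a$ is entire. By (4.7), it has finitely many zeros $\mu_j$ in $\operatorname{Re}\lambda>0$, which we list with multiplicity.

None of these zeros is real. Indeed, for $\lambda>0$ the functions $P,Q$ are real, and (4.9) gives
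$$(P^2-Q^2)_y=\lambda(P^2+Q^2)\cos\theta_0>0.$$
Since $Q=0$ on the far left, $P$ never vanishes. Hence $a(\lambda)\ne0$.

The function $h(\xi)=-\log|a(i\xi)|$ is even, nonnegative and locally integrable. By Lemma 6, it is $O(\xi^6)$ at zero and $O(\xi^{-2})$ at infinity. For $\lambda>0$, the Poisson–Jensen formula reads
$$\log|a(\lambda)|=\sum_j\log\Big|\frac{\lambda-\mu_j}{\lambda+\mu_j}\Big|-\frac2\pi\int_0^\infty\frac{\lambda h(\xi)}{\lambda^2+\xi^2}\,d\xi.$$

Define a positive measure $\nu$ in the variables $(\kappa,\alpha)$. It has mass $8\sin\alpha(\mu_j)$ at $(|\mu_j|,\alpha(\mu_j))$ for each $j$, and density $8h(\kappa)/(\pi\kappa)$ on the half-line $\alpha=0$, $\kappa>0$. Put $z=1+2\cos2\alpha$, so that
$$\sin3\alpha=z\sin\alpha,\qquad \sin5\alpha=(z^2-z-1)\sin\alpha.$$
Expand the Poisson–Jensen formula at $\lambda=\infty$ and at $\lambda=0$, and compare with Lemma 6. This gives
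$$E_2=\int\kappa\,d\nu,\quad 2E_1=\int\frac{d\nu}\kappa,\quad E_0=\int\frac{z}{3\kappa^3}\,d\nu,\quad E_{-1}=\int\frac{z^2-z-1}{5\kappa^5}\,d\nu.$$

Suppose that $\alpha(\mu_j)\le\pi/8$ for all $j$. Then $z\ge1+\sqrt2$ on the support of $\nu$, and so $z^2-z-1\ge(\sqrt2-1)z^2$ there. The Cauchy–Schwarz inequality gives
$$E_0^2\le\frac{2E_1}9\int\frac{z^2}{\kappa^5}\,d\nu\le\frac{E_1E_{-1}}{\rho_*},\qquad E_1^2\le\frac{E_2}4\int\frac{d\nu}{\kappa^3}\le\frac{E_0E_2}{\rho_*'}.$$
This contradicts the hypothesis. So some zero has $\alpha>\pi/8$, and either it or its conjugate lies in the open first quadrant. ∎

### 4.4. Removing an eigenvalue

Let $\theta$ be the SG solution of $u_0\in\mathcal X_c$, and let $\mu$ be a zero of $a$ in the open first quadrant. Let $\phi$ be the solution of (4.3) at $\mu$ that equals $e^{-\zeta/2}e_-$ for $y\ge L$. Since $a(\mu)=0$, the vector $\phi$ is parallel to $e_+$ on the half-line
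$$\Gamma=\{t=0,\ y\le-L\}.$$

Put $\tilde\theta=\mathcal D(\theta,\mu,\phi)$. By (4.6), $\tilde\theta$ vanishes for $y\ge L$ and on $\Gamma$. The vector $\hat\phi$ is parallel to $e_+$ for $y\ge L$ and to $e_-$ on $\Gamma$. Applying $D$ to $\psi^-$ and using (4.6) shows that the coefficient $\tilde a$ of $\tilde\theta(\cdot,0)$ is
$$\tilde a(\lambda)=a(\lambda)\frac{(\lambda+\mu)(\lambda+\bar\mu)}{(\lambda-\mu)(\lambda-\bar\mu)}. \tag{4.10}$$

## 5. Proof of Theorem 1(b)

Let $\mathcal G$ be the closure in $\mathcal X$ of the set of global data, and let $\Omega=\Omega(\rho_*)\cup\Omega'(\rho_*')$. The set $\Omega\setminus\mathcal G$ is open, and all its elements break. We show that it is dense in $\Omega$.

Suppose instead that $\Omega\cap\mathcal G$ contains a nonempty open set $O$. Choose $u_0\in O\cap\mathcal X_c$ and a zero $\mu$ as in Proposition 7. Construct $\tilde\theta$ as in Section 4.4.

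**Step 1: inserting a nearby eigenvalue.** Let $\chi_\lambda$ be the solution of (4.3) for $\tilde\theta$ that equals $e^{\zeta/2}e_+$ for $y\ge L$. On $\Gamma$,
$$\chi_\lambda=b_+(\lambda)e^{\lambda y/2}e_++b_-(\lambda)e^{-\lambda y/2}e_-,$$
with analytic coefficients $b_\pm$. The solution $\chi_\mu$ is a constant multiple of $\hat\phi$, so $b_+(\mu)=0$ and $b_-(\mu)\ne0$.

For $\lambda$ near $\mu$, put
$$\theta^\lambda=\mathcal D(\tilde\theta,\lambda,\chi_\lambda).$$
These SG solutions vanish for $y\ge L$, and $\theta^\mu=\theta$ by Lemma 5.

**Step 2: the new data are close to $u_0$.** Fix $y\le-L$. By (4.1) and the $t$-equation in (4.3), $S(\phi)=O(t^4)$. Hence $\tilde\theta=O(t^3)$. The $t$-equation for $\chi_\lambda$ then gives
$$\theta^\lambda=-4\arctan\Big[\tan\alpha(\lambda)\;S\Big(e_-+\frac{b_+(\lambda)}{b_-(\lambda)}e^{\zeta}e_+\Big)\Big]+O(t^3).$$
Since $S(e_-)=0$, the functions $\theta^\lambda,\theta^\lambda_y,\theta^\lambda_t,\theta^\lambda_{tt}$ are $O(|\lambda-\mu|e^{y\operatorname{Re}\lambda})$ on $\Gamma$. At $t=0$ and $|y|\le L$, they depend continuously on $\lambda$, uniformly in $y$.

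So for $\lambda$ near $\mu$, formula (4.2) defines a datum $u_0^\lambda\in\mathcal X$. We let $y=L$ correspond to the same $x$ as for $u_0$. As $\lambda\to\mu$, the function $v_0^\lambda$ and its first three derivatives converge pointwise, under a common exponentially decaying bound. Thus $u_0^\lambda\to u_0$ in $\mathcal X$.

Choose an open disc $\Delta$ about $\mu$ in the first quadrant on which $u_0^\lambda\in O$, $b_-(\lambda)\ne0$ and $\alpha(\lambda)>\pi/8$. Since $O\subset\mathcal G$, Lemma 4 gives
$$|\theta^\lambda(y,t)|\le\pi/2\qquad(\lambda\in\Delta,\ y\in\mathbb R,\ t\ge0). \tag{5.1}$$

**Step 3: uniform bounds.** Let $\psi^\pm$ solve (4.3) for $\tilde\theta$, with $\psi^+=e^{-\zeta/2}e_-$ for $y\ge L$ and $\psi^-=e^{\zeta/2}e_+$ on $\Gamma$. The vectors $m^\pm=e^{\pm\zeta/2}\psi^\pm$ are analytic in $\operatorname{Re}\lambda>0$.

By (4.4), $|m^+|$ is nondecreasing in $y$, while $|m^-|$ is nonincreasing in both $y$ and $t$. Therefore
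$$|m^\pm(y,t;\lambda)|\le1\qquad(y\in\mathbb R,\ t\ge0,\ \operatorname{Re}\lambda>0). \tag{5.2}$$

Looking at $y\ge L$ shows that $\psi^-=\tilde a\chi_\lambda+b\psi^+$ for some $b=b(\lambda)$. Evaluating $\det(\chi_\lambda,\psi^-)$ there and on $\Gamma$ gives $b=-b_-$. Hence
$$\tilde a\,\chi_\lambda=e^{\zeta/2}\big(m^-+b_-e^{-\zeta}m^+\big),\qquad|\det(m^-,m^+)|=|\tilde a|. \tag{5.3}$$

**Step 4: the contradiction.** Choose $\lambda_0\in\Delta$ with $\tilde a(\lambda_0)\ne0$. Put
$$t_n=\frac{\pi n|\lambda_0|^2}{\operatorname{Im}\lambda_0},\qquad y_n=-\frac{t_n}{|\lambda_0|^2},\qquad \omega=\lambda_0^{-2}+|\lambda_0|^{-2}\ne0.$$
Pass to a subsequence along which $m^\pm(y_n,t_n;\lambda_0)\to m_\infty^\pm$ and $\varepsilon\tilde\theta(y_n,t_n)\ge0$ for a fixed sign $\varepsilon=\pm1$. By (5.3), the vectors $m_\infty^\pm$ form a basis of $\mathbb C^2$.

For $s\in\mathbb C$, let $\lambda_n=\lambda_0+s/(\omega t_n)$. Then
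$$\zeta(y_n,t_n;\lambda_n)=-2\pi in-s+O(1/t_n).$$
By (5.2) and Cauchy's estimates, $m^\pm(y_n,t_n;\lambda_n)\to m^\pm_\infty$ as well. So by (5.3), the direction of $\chi_{\lambda_n}(y_n,t_n)$ converges to that of
$$m_\infty^-+b_-(\lambda_0)e^s\,m_\infty^+.$$

As $s$ varies, these directions cover all but two points of $\mathbb{CP}^1$. We can therefore choose $s$ so that the limit $S_\infty$ of $S(\chi_{\lambda_n}(y_n,t_n))$ is as close to $-\varepsilon$ as we like. Since $4\alpha(\lambda_0)>\pi/2$, formula (4.5) then gives
$$\liminf_n\ \varepsilon\,\theta^{\lambda_n}(y_n,t_n)\ge4\arctan\big(|S_\infty|\tan\alpha(\lambda_0)\big)>\frac\pi2.$$
But $\lambda_n\in\Delta$ for large $n$, so this contradicts (5.1). ∎

## 6. Proof of Theorem 1(c)

We show that every subcritical breather has a neighbourhood of global data. The idea of proving stability by removing the soliton with a Bäcklund transformation is used in [MP, AM].

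**Step 1: the breathers.** Fix $0<\alpha<\pi/8$ and put $\mu_0=\sin\alpha+i\cos\alpha$. Apply Lemma 5 to $\theta=0$, with $\phi=e^{\zeta/2}e_++e^{-\zeta/2}e_-$ at $\lambda=\mu_0$. The result is the breather
$$\beta=-4\arctan\frac{\tan\alpha\,\cos((y-t)\cos\alpha)}{\cosh((y+t)\sin\alpha)}.$$
Since $|\beta|\le4\alpha<\pi/2$, formula (4.2) defines a datum $u^\alpha\in\mathcal X$. This is the pulse of [SS2].

Letting $y\to\pm\infty$ and using (4.6), we find that its coefficient is
$$a(\lambda)=\frac{(\lambda-\mu_0)(\lambda-\bar\mu_0)}{(\lambda+\mu_0)(\lambda+\bar\mu_0)}.$$
Lemma 6 then gives
$$E_2=2E_1=16\sin\alpha,\qquad E_0=\tfrac{16}3\sin3\alpha,\qquad E_{-1}=\tfrac{16}5\sin5\alpha.$$
As $\alpha\uparrow\pi/8$,
$$\frac{E_1E_{-1}}{E_0^2}=\frac{9\sin\alpha\sin5\alpha}{10\sin^23\alpha}\to\rho_*,\qquad\frac{E_0E_2}{E_1^2}=\frac{4\sin3\alpha}{3\sin\alpha}\to\rho_*'.$$
So it suffices to show that all data near $u^\alpha$ are global.

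**Step 2: the eigenvalue persists.** At $t=0$, the first equation of (4.3) is $\mathcal L\psi=\lambda\psi$, where $\mathcal L=\sigma_1(2\partial_y-i\theta_0'\sigma_3)$ acts on $L^2$ with domain $H^1$. For $u^\alpha$, the number $\mu_0$ is an eigenvalue, with the exponentially decaying eigenfunction $\hat\phi$.

Multiplication by $\theta_0'\in L^2$ is a compact map $H^1\to L^2$ of norm $O(\|\theta_0'\|_2)$, and $2\sigma_1\partial_y$ is skew-adjoint. Hence the spectrum of $\mathcal L$ in $\operatorname{Re}\lambda>0$ consists of isolated eigenvalues of finite multiplicity. These persist under small $L^2$ perturbations of $\theta_0'$ [K, Chapter IV, §§3 and 5].

Measure arclength from $x=0$. Then $u_0\mapsto\theta_0'$ is continuous from $\mathcal X$ to $L^2$. Indeed, along a convergent sequence of data the angles converge locally uniformly, and the norms $\|\theta_0'\|_2^2=E_2$ converge.

Consequently, for each small $\delta>0$ there is an open neighbourhood $O$ of $u^\alpha$ in which every datum has an eigenvalue $\mu$ and satisfies
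$$|\mu-\mu_0|<\delta,\qquad E_2<16\sin\alpha+\delta,\qquad E_1<8.$$

**Step 3: a uniform bound on the angle.** Let $u_0\in O\cap\mathcal X_c$. Its eigenvalue $\mu$ is a zero of $a$, so we may construct $\theta$ and $\tilde\theta$ as in Section 4.4. By (4.10) and (4.7), at $t=0$ we have
$$\int\tilde\theta_y^2\,dy=E_2-16\operatorname{Re}\mu<17\delta,\qquad\int(1-\cos\tilde\theta)\,dy=E_1-8\operatorname{Re}\mu^{-1}<8.$$
For $y<L$, the sine-Gordon equation gives
$$\partial_t\int_y^L\tilde\theta_y^2=-2(1-\cos\tilde\theta(y,t))\le0,\qquad\partial_t\int_y^L(1-\cos\tilde\theta)=-\tfrac12\tilde\theta_t(y,t)^2\le0.$$
By the Cauchy–Schwarz inequality, for all $t\ge0$,
$$\int_0^{|\tilde\theta(y,t)|}2\Big|\sin\frac s2\Big|\,ds\le\int_y^L2\Big|\sin\frac{\tilde\theta}2\Big|\,|\tilde\theta_y|\,dy'\le\sqrt{272\,\delta}.$$

So $\tilde\theta$ is uniformly small when $\delta$ is small. Fixing a small $\delta$, we obtain from (4.5) a constant $M<\pi/2$, independent of $u_0\in O\cap\mathcal X_c$, such that
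$$|\theta|\le4\alpha(\mu)+|\tilde\theta|\le M.$$
By Lemma 4, $|u_x|\le\tan M$ on $[0,T)$. Since $|u|\le F_1$, it follows that $T=\infty$.

By density and continuous dependence, the same bound on $u_x$ holds throughout the lifespan of every $u_0\in O$. So all data in $O$ are global. ∎

## 7. Proof of Theorem 3

Let $M(t)=\|\theta(\cdot,t)\|_\infty$. Since $\theta$ vanishes at both ends of the line, the Bogomolny argument gives
$$8\Big(1-\cos\frac{M(t)}2\Big)\le\int2\Big|\sin\frac\theta2\Big|\,|\theta_y|\,dy\le\sqrt{2E_1E_2}. \tag{7.1}$$
If $E_1E_2<48-32\sqrt2$, the right side is less than $8-4\sqrt2=8(1-\cos\frac\pi4)$. Then $\sup_tM(t)<\pi/2$, so $uu_x$ is bounded and the solution is global.

For optimality, fix $C>48-32\sqrt2$. The function $4\arctan(e^{-|y|}\tan\frac\pi8)$ has maximum $\pi/2$ and gives equality in (7.1). Approximating it in $H^1$, we find $\theta_*\in C_c^\infty(-R,R)$ with
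$$0\le\theta_*\le\theta_*(0)=\frac\pi2,\qquad\int(1-\cos\theta_*)\,dy\cdot\int\theta_*'^2\,dy<C.$$

For small $\delta>0$, consider the curve with angle $(1-\delta)\theta_*$ that starts along the $x$-axis and has $x=0$ at $y=0$. It is the graph of a smooth function that vanishes for $x\le-R$ and equals a constant $h_\delta\le2R$ for $x\ge R$. Let $M_\delta\le4R^2$ be the integral of this function over $[-R,R]$.

Choose $g_1\in C_c^\infty([0,\infty))$ equal to $1$ near $0$, with integral $0$. Choose $g_2\in C_c^\infty(0,\infty)$ with integral $1$. For $x\ge R$, replace the function by
$$h_\delta\,g_1\Big(\frac{x-R}\ell\Big)-\frac{M_\delta}\ell\,g_2\Big(\frac{x-R}\ell\Big).$$
The result $u_0$ is smooth, compactly supported and of mean zero, so $u_0\in\mathcal X_c$. The new tail contributes $O(1/\ell)$ to $E_1$ and $E_2$, uniformly in $\delta$. Fix $\ell$ so large that $E_1E_2<C$ for all small $\delta$.

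As $\delta\to0$, the support of $u_0$, the norm $\|u_0\|_\infty$ and $E_1$ stay bounded. Hence $F$ stays bounded. At $x_0=0$ we have
$$u_0(0)\to\int_{-\infty}^0\sin\theta_*\,dy>0,\qquad d=\frac{\pi\delta}2\to0.$$
By Theorem 2, $u_0$ breaks for small $\delta$. ∎
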